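\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Hs}{\mathscr H}
\newcommand{\Ks}{\mathscr K}
\newcommand{\Ys}{\mathscr Y}
\newcommand{\pa}{\partial}
\newcommand{\ka}{\kappa}
\newcommand{\ep}{\varepsilon}
\newcommand{\ph}{\varphi}

\begin{document}

\title[Sobolev bounds for $N$-body systems]
{A short proof of uniform Sobolev bounds for $N$-body Schr\"odinger
equations with small time dependent potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Yajima's theorem that Sobolev norms stay bounded
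for $N$ particles coupled by weak time dependent pair potentials. The
solution and all its derivatives are obtained from one contraction in a
weighted $L^2$ space, and the contraction estimate is derived from the decay
of the free propagator. The potentials need no regularity in time, and the
admissible size of the coupling does not depend on the order of the norm.
\end{abstract}

\maketitle

\section{Introduction, Results}

Let $N\ge2$ particles of masses $m_1,\dots,m_N>0$ move in $\R^d$, $d\ge3$,
according to
\begin{equation}\label{SE}
i\pa_tu=-\sum_{j=1}^N\frac1{2m_j}\Delta_ju+\ka V(t,x)u,\qquad
V(t,x)=\sum_{j<k}V_{jk}(t,x_j-x_k).
\end{equation}
Here $x=(x_1,\dots,x_N)\in\R^{Nd}$, $u(t,x)\in\C^n$, the $V_{jk}(t,y)$ are
complex $n\times n$ matrices, and $\ka\in\C$. Yajima \cite[Theorem 1.1]{Ya}
proved that, for short range $V_{jk}$ and small $\ka$, the $H^m$ norm of a
solution is bounded on the whole time axis. Our aim is to prove this
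directly from Duhamel's formula.

For $N=2$ and smooth, rapidly decreasing real potentials, the bound is due to
Bourgain \cite{Bo}. For weak $N$-body potentials independent of time, Iorio
and O'Carroll \cite{IO} proved asymptotic completeness, extending a theorem
of Kato \cite{Ka}, and Hong \cite{Ho} studied Strichartz estimates by means
of the Keel--Tao theorem \cite{KT} and spaces of bounded $p$-variation. A
recent preprint of Soffer \cite{So} concerns the $H^2$ norm for one particle
in a time dependent potential that need not be small.

For \eqref{SE} itself, the only proof we know is that of \cite{Ya}. It starts
from the existence and regularity theory of \cite{Ya16}, lifts the propagator
to a group on Howland's extended phase space \cite{How}, and proves resolvent
bounds there with the help of the endpoint Strichartz estimate \cite{KT}. It
then identifies the generator of the group with the operator given by Kato's
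theory of smooth perturbations, constructs wave operators, brings them back
to $L^2(\R^{Nd})$, and ends with an induction on $m$. None of these steps is
needed below. Apart from standard facts on Lebesgue and Sobolev spaces, we
quote only the $L^{\ell'}$--$L^\ell$ decay \eqref{decay} of $e^{it\Delta}$.

We write $|\cdot|$ for the Euclidean norm of a vector and for the operator
norm of a matrix. On $\R^d$ we put
$\|F\|_{p,q}=\max(\|F\|_{L^p},\|F\|_{L^q})$. The space $\Hs$ is
$L^2(\R^{Nd})$, for functions with any finite number of components. Its norm
is $\|\cdot\|$, and
\[
\Ks=L^2(\R,\Hs),\qquad
\|\ph\|_{H^m}^2=\sum_{|\alpha|\le m}\|\pa^\alpha\ph\|^2 .
\]
All functions of time and space are jointly measurable. Solutions and
propagators are defined in Definition \ref{def}.

\begin{theorem}\label{main}
Let $1\le p<d/2<q\le\infty$. There is a constant $c>0$, depending only on
$d,N,p,q$ and the masses, with the following property. Let $n\ge1$ and
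$m\ge0$ be integers, and suppose that
\begin{equation}\label{hyp}
M_m:=\max_{j<k}\,\max_{|\alpha|\le m}\,\sup_{t\in\R}
\|\pa_y^\alpha V_{jk}(t,\cdot)\|_{p,q}<\infty,\qquad |\ka|M_0\le c .
\end{equation}
\begin{enumerate}
\item For all $s\in\R$ and $\ph\in\Hs$, equation \eqref{SE} has exactly one
solution $u(t)=U(t,s,\ka)\ph$ with $u(s)=\ph$, and $U$ is a propagator.
\item There is a constant $C$, independent of $\ka$, such that
\begin{equation}\label{bound}
\sup_{t,s\in\R}\|U(t,s,\ka)\ph\|_{H^m}\le C\|\ph\|_{H^m},\qquad
\ph\in H^m(\R^{Nd}:\C^n).
\end{equation}
\end{enumerate}
\end{theorem}

This contains \cite[Theorem 1.1]{Ya}. There $V_{jk}=B_{jk}^*A_{jk}$, and the
$y$-derivatives of order $\le m$ of both factors are bounded in
$L^{\tilde p}\cap L^{\tilde q}$ uniformly in $t$, where
$2\le\tilde p<d<\tilde q\le\infty$. Leibniz' rule and H\"older's inequality
give $M_m<\infty$ with $p=\tilde p/2$ and $q=\tilde q/2$, and the propagator
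of \cite{Ya} is ours by Remark \ref{same}. The other hypotheses of \cite{Ya},
on time derivatives and that $\tilde q\ge4$ when $d=3$, are not needed. Also,
the threshold for $\ka$ in \cite{Ya} is allowed to depend on $m$, whereas
\eqref{hyp} asks for no smallness of the derivatives of $V_{jk}$.

In \S\ref{s:sol} we fix coordinates and define solutions. In \S\ref{s:free}
we state a weighted $L^2$ estimate for the free equation, Theorem \ref{free}.
In \S\ref{s:main} we deduce Theorem \ref{main} by choosing one scalar weight
that dominates $V$ and small multiples of its derivatives. Theorem \ref{free}
is proved in \S\ref{s:proof}.

Several ideas in the argument are borrowed. The integrable decay for weights
in two Lebesgue spaces is Kato's \cite{Ka}. Using decay for pairs that meet
and commutativity for disjoint pairs is the method of \cite{IO}, which
\cite[Lemma 6.2]{Ya} applies to the resolvent in the extended phase space.
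Solving a perturbed equation in an $L^2$ space weighted by the potential goes
back at least to Ruiz and Vega \cite{RV}; see also \cite{KS}. Treating $u$
and its gradient as one vector is the device that \cite{Ya} takes from
\cite{Bo}. What we add is that, in the interaction picture and with the
weight \eqref{weight}, these ideas give existence, uniqueness and the bound
of any order in a single step.

\section{Solutions and propagators}\label{s:sol}

We label the pairs $\{j,k\}$ by letters $a,b$ and take $\sqrt{2m_j}\,x_j$ as
new variables, again called $x_j$. The relative position of the pair $a$
becomes a constant multiple of
\[
x^a=\sum_{l=1}^N e_{a,l}\,x_l\in\R^d,
\]
where $e_a$ is a unit vector of $\R^N$. Thus \eqref{SE} takes the form
\begin{equation}\label{SE2}
i\pa_tu=-\Delta u+\ka Vu,\qquad V(t,x)=\sum_aV_a(t,x^a),
\end{equation}
where $\Delta$ is the Laplacian of $\R^{Nd}$ and $V_a(t,\cdot)$ is a dilate
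of $V_{jk}(t,\cdot)$. The norms in Theorem \ref{main} are replaced by
equivalent ones, so we work with \eqref{SE2} from now on.

Orthogonal $N\times N$ matrices act on $(\R^d)^N$ and preserve $\Delta$ and
Lebesgue measure. When only two pairs $a,b$ are involved, equal or not, we
may therefore assume that
\begin{equation}\label{angle}
x^a=x_1,\qquad x^b=x_1\cos\theta+x_2\sin\theta,
\end{equation}
where $\theta\in[0,\pi]$ is the angle between $e_a$ and $e_b$. In particular,
the inequalities of H\"older and Sobolev in $x_1$ give
$\|w(x^a)\psi\|\le C\|w\|_{L^d}\|\psi\|_{H^1}$. By duality,
\begin{equation}\label{sob}
\|w(x^a)\psi\|_{H^{-1}}\le C\|w\|_{L^d}\|\psi\| .
\end{equation}

\begin{definition}\label{def}
A \emph{solution} is a function $u\in C(\R,\Hs)$ with
$|V|^{1/2}u\in L^2_{\rm loc}(\R,\Hs)$ that satisfies the equation in the
sense of distributions. The solution operators $U(t,s)$ form a
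\emph{propagator} if they are bounded on $\Hs$, are strongly continuous in
$(t,s)$, and satisfy $U(s,s)=1$ and $U(t,s)U(s,r)=U(t,r)$.
\end{definition}

We have $|V|^{1/2}\le\sum_a|V_a|^{1/2}$, and $|V_a(t,\cdot)|^{1/2}$ is
bounded in $L^d$. Hence \eqref{sob} gives $Vu\in L^2_{\rm loc}(\R,H^{-1})$
whenever $|V|^{1/2}u\in L^2_{\rm loc}(\R,\Hs)$. For such $u\in C(\R,\Hs)$,
differentiating $e^{-it\Delta}u(t)$ shows that \eqref{SE2} with $u(s)=\ph$ is
equivalent to $u=\Phi u$, where
\begin{equation}\label{duh}
(\Phi u)(t)=e^{i(t-s)\Delta}\ph-i\ka\int_s^te^{i(t-r)\Delta}V(r)u(r)\,dr
\end{equation}
and the integral is taken in $H^{-1}$.

\begin{remark}\label{same}
The solutions in \cite{Ya} satisfy the equation in $H^{-2}$. They lie in
$C(\R,\Hs)$ and, for each $a$, in
$L^2_{\rm loc}(\R,L^{2d/(d-2)}(\R^d_{x^a},L^2))$, where the inner $L^2$
refers to the variables orthogonal to $x^a$. By H\"older's inequality in
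$x^a$ they are solutions in our sense. The uniqueness in Theorem \ref{main}
therefore shows that the two propagators agree.
\end{remark}

\section{Weighted estimate for the free equation}\label{s:free}

The next theorem is proved in \S\ref{s:proof}. The exponents $p,q$ are those
of Theorem \ref{main}.

\begin{theorem}\label{free}
Let $w_a(t,y)\ge0$ be scalar functions with
$\sup_t\|w_a(t,\cdot)^2\|_{p,q}\le1$, and let $W(t,x)=\sum_aw_a(t,x^a)$. For
$s\in\R$, $\psi\in\Hs$ and $f\in\Ks$, the function
\begin{equation}\label{v}
v(t)=e^{i(t-s)\Delta}\psi+\int_s^te^{i(t-r)\Delta}W(r)f(r)\,dr
\end{equation}
belongs to $C(\R,\Hs)$, and
\begin{equation}\label{key}
\|v\|_W:=\sup_{t\in\R}\|v(t)\|+\|Wv\|_\Ks\le K\bigl(\|\psi\|+\|f\|_\Ks\bigr).
\end{equation}
The constant $K$ depends only on $d,N,p,q$ and the masses.
\end{theorem}

The integral in \eqref{v} exists in $H^{-1}$ by \eqref{sob}. The functions
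$v\in C(\R,\Hs)$ with $\|v\|_W<\infty$ form a Banach space, by Fatou's lemma.

\section{Proof of Theorem \ref{main}}\label{s:main}

By moving a constant factor from $V$ into $\ka$, we see that it is enough to
treat the case
\[
\sup_t\|V_a(t,\cdot)\|_{p,q}\le\tfrac12\quad\text{for all }a,\qquad
|\ka|K\le\tfrac12 .
\]

\medskip\noindent\textbf{The weight.}
For $0<\ep\le1$, collect the derivatives of $u$ in the vector
$Ju=(\ep^{|\alpha|}\pa_x^\alpha u)_{|\alpha|\le m}$. In Leibniz' formula
\begin{equation}\label{leib}
\ep^{|\alpha|}\pa_x^\alpha(V_au)=\sum_{\beta\le\alpha}\binom\alpha\beta
\bigl(\ep^{|\beta|}\pa_x^\beta V_a\bigr)
\bigl(\ep^{|\alpha-\beta|}\pa_x^{\alpha-\beta}u\bigr),
\end{equation}
every derivative that falls on $V_a$ brings a factor $\ep$. Hence
$|J(V_au)|\le w_a^2|Ju|$ pointwise, where
\begin{equation}\label{weight}
w_a^2=|V_a|+C_m\,\ep\sum_{0<|\beta|\le m}|\pa_y^\beta V_a|
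\end{equation}
and $C_m>0$ depends only on $m$ and $Nd$. Since $M_m<\infty$, we can fix
$\ep$ so small that $\sup_t\|w_a(t,\cdot)^2\|_{p,q}\le1$ for all $a$. With
$W$ as in Theorem \ref{free}, we then have
\begin{equation}\label{point}
|V|\le W^2,\qquad |J(Vu)|\le W^2|Ju| .
\end{equation}

We apply this to $u$ in the Banach space
\[
\Ys=\{u\in C(\R,H^m):\ \|u\|_\Ys:=\|Ju\|_W<\infty\}.
\]
For such $u$, formula \eqref{leib} is valid for a.e.\ $t$. Indeed, the
product rule holds for $F,G\in W^{1,1}_{\rm loc}$ whenever $FG$, $F\nabla G$
and $G\nabla F$ are locally integrable \cite[(7.18)]{GT}. Here all the
products are bounded by multiples of $W\cdot W|Ju|$, and both of these
factors are locally square integrable.

\medskip\noindent\textbf{Existence and the bound.}
Let $\ph\in H^m$ and $u\in\Ys$. By \eqref{point} we can write
\begin{equation}\label{f}
-i\ka J(Vu)=Wf,\qquad |f|\le|\ka|\,W|Ju|,
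\end{equation}
with $f=0$ where $W=0$. Since $J$ commutes with $e^{it\Delta}$, the function
$J\Phi u$ is of the form \eqref{v} with $\psi=J\ph$. Theorem \ref{free} gives
$\Phi u\in\Ys$ and
\[
\|\Phi u\|_\Ys\le K\|J\ph\|+\tfrac12\|u\|_\Ys .
\]
The case $\ph=0$ shows that the affine map $\Phi$ is a contraction of $\Ys$.
Its fixed point $u$ is a solution, because $|V|^{1/2}\le W$, and it satisfies
$\|u\|_\Ys\le2K\|J\ph\|$. Therefore
\begin{equation}\label{final}
\sup_{t\in\R}\|u(t)\|_{H^m}\le2K\ep^{-m}\|\ph\|_{H^m},
\end{equation}
and the constant is independent of $s$ and $\ka$. The same argument with
$m=0$ gives a solution for every $\ph\in\Hs$.

\medskip\noindent\textbf{Uniqueness.}
Let $u$ be a solution with $u(s)=0$, and let $I$ be a compact interval
containing $s$. By \eqref{point} we can write $-i\ka\mathbf 1_IVu=Wf$ with
$|f|\le|\ka|\mathbf 1_I|V|^{1/2}|u|$, so that $f\in\Ks$. On $I$ the function
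$u$ equals \eqref{v} with $\psi=0$. Hence
\[
\|f\|_\Ks\le|\ka|\,\|\mathbf 1_IWu\|_\Ks\le\tfrac12\|f\|_\Ks .
\]
Thus $f=0$, and $u=0$ on $I$.

So $U(t,s)=U(t,s,\ka)$ is well defined, and \eqref{final} is \eqref{bound}.
Uniqueness gives $U(t,s)U(s,r)=U(t,r)$. Joint strong continuity follows from
continuity in $t$ and from
\[
\|U(t,s)\ph-U(t,r)\ph\|=\|U(t,s)(\ph-U(s,r)\ph)\|\le2K\|\ph-U(s,r)\ph\| .
\]
This proves Theorem \ref{main}. \qed

\begin{remark}
Scattering, from which \cite{Ya} derives the bound, is here a consequence of
the proof. Let $u\in\Ys$ be the fixed point and let $f$ be as in \eqref{f}.
For $t'<t$, Theorem \ref{free} gives
\[
\|e^{-it\Delta}Ju(t)-e^{-it'\Delta}Ju(t')\|\le K\|\mathbf 1_{[t',t]}f\|_\Ks .
\]
Hence $e^{-it\Delta}u(t)$ converges in $H^m$ as $t\to\pm\infty$.
\end{remark}

\section{Proof of Theorem \ref{free}}\label{s:proof}

We use the decay of the free propagator on $\R^d$ \cite[Theorem IX.30]{RS}:
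\begin{equation}\label{decay}
\|e^{it\Delta}\phi\|_{L^\ell(\R^d)}\le
|t|^{-d(\frac12-\frac1\ell)}\|\phi\|_{L^{\ell'}(\R^d)},
\qquad 2\le\ell\le\infty,\quad \tfrac1\ell+\tfrac1{\ell'}=1 .
\end{equation}
Let $\gamma$ be the smallest nonzero value of $|e_a\cdot e_b|$, and put
\[
h(t)=\min_{\rho\in\{p,q\}}(\gamma|t|)^{-d/(2\rho)},\qquad
\Lambda=\int_\R h(t)\,dt .
\]
Then $\Lambda<\infty$, because $d/(2q)<1<d/(2p)$.

Until the last paragraph we assume that the $w_a$ are bounded, so that
\[
Q_a(t)=e^{-it\Delta}\,w_a(t,x^a)\,e^{it\Delta}
\]
is a bounded, strongly measurable family of selfadjoint operators on $\Hs$.

\begin{lemma}\label{alt}
If $e_a\cdot e_b=0$, then $Q_a(t)$ and $Q_b(r)$ commute for all $t,r$.
Otherwise $\|Q_a(t)Q_b(r)\|\le h(t-r)$ for $t\ne r$.
\end{lemma}

\begin{proof}
Use the coordinates \eqref{angle}. The unitary group
$e^{it(\Delta-\Delta_1)}$ commutes with functions of $x_1$, so $Q_a(t)$ acts
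on the variable $x_1$ alone. If $\cos\theta=0$, then $Q_b(r)$ acts on $x_2$
alone, and the two operators commute. If $\cos\theta\ne0$, the same
observation gives
\[
\|Q_a(t)Q_b(r)\|=
\|w_a(t,x_1)\,e^{i(t-r)\Delta_1}\,w_b(r,x_1\cos\theta+x_2\sin\theta)\| .
\]
Fix $x_2,\dots,x_N$ and $\rho\in\{p,q\}$. In $L^{2\rho}(dx_1)$ the two
weights have norms at most $1$ and $\gamma^{-d/(2\rho)}$. Apply H\"older's
inequality to each weight, and \eqref{decay} with
$\frac1\ell=\frac12-\frac1{2\rho}$ between them. This bounds the operator on
$L^2(dx_1)$ by $(\gamma|t-r|)^{-d/(2\rho)}$, uniformly in $x_2,\dots,x_N$.
\end{proof}

\begin{lemma}\label{three}
For all pairs $a,b$, bounded intervals $I$, $s\in\R$, $g\in\Ks$ and
$\psi\in\Hs$,
\begin{gather}
\Bigl\|\int_IQ_a(r)g(r)\,dr\Bigr\|^2\le\Lambda\int_I\|g(r)\|^2dr,\label{A}\\
\int_\R\|Q_a(t)\psi\|^2dt\le\Lambda\|\psi\|^2,\label{B}\\
\int_\R\Bigl\|Q_a(t)\int_s^tQ_b(r)g(r)\,dr\Bigr\|^2dt
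\le\Lambda^2\|g\|_\Ks^2 .\label{C}
\end{gather}
\end{lemma}

\begin{proof}
The first two estimates are the usual $TT^*$ argument. By Lemma \ref{alt}
with $b=a$, the left side of \eqref{A} is at most
$\iint_{I\times I}h(t-r)\|g(t)\|\|g(r)\|\,dt\,dr$, and Young's inequality
gives \eqref{A}. The dual of \eqref{A} is \eqref{B} with $I$ in place of
$\R$, and we let $I$ increase to $\R$.

If $e_a\cdot e_b\ne0$, the norm on the left of \eqref{C} is at most
$\int_\R h(t-r)\|g(r)\|\,dr$, and Young's inequality applies again. If
$e_a\cdot e_b=0$, we commute the two operators and apply \eqref{A} to the
function $r\mapsto Q_a(t)g(r)$, with $t$ fixed:
\[
\Bigl\|\int_s^tQ_b(r)Q_a(t)g(r)\,dr\Bigr\|^2
\le\Lambda\int_\R\|Q_a(t)g(r)\|^2dr .
\]
Integrating in $t$ and using \eqref{B} for each fixed $r$, we obtain
\eqref{C}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{free}]
With $g(r)=e^{-ir\Delta}f(r)$, formula \eqref{v} reads
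\[
e^{-it\Delta}v(t)=e^{-is\Delta}\psi+\sum_b\int_s^tQ_b(r)g(r)\,dr .
\]
In particular $v\in C(\R,\Hs)$. We also have
$\|W(t)v(t)\|\le\sum_a\|Q_a(t)e^{-it\Delta}v(t)\|$. With
$L=\binom N2\Lambda^{1/2}$, Lemma \ref{three} therefore yields
\[
\|v(t)\|\le\|\psi\|+L\|f\|_\Ks,\qquad
\|Wv\|_\Ks\le L\|\psi\|+L^2\|f\|_\Ks .
\]
This proves \eqref{key} for bounded weights, with $K=(1+L)^2$.

Now let the weights be unbounded. If $f$ vanishes where $W>R$, then replacing
each $w_a$ by $\min(w_a,l)$ with $l\ge R$ does not change $v$. The theorem
for this $f$ follows by monotone convergence as $l\to\infty$. For general
$f$, let $v_R$ be the function \eqref{v} with $f$ replaced by
$\mathbf 1_{\{W\le R\}}f$, which tends to $f$ in $\Ks$ as $R\to\infty$. By
the case just proved, $v_R$ is Cauchy for $\|\cdot\|_W$. By \eqref{sob},
$v_R(t)\to v(t)$ in $H^{-1}$ for each $t$. Hence $v\in C(\R,\Hs)$, and
\eqref{key} passes to the limit.
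\end{proof}

\end{document}
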